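\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{On the distribution of exponential functionals for matrix-valued L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Mellin transform of the mean eigenvalue distribution of $\int g_tg_t^*\,\dd t$ for every isotropic L\'evy process $g$ in $GL_n(\C)$, in every dimension and with no moment assumption. For processes with jumps of rank one we obtain a closed form and its limit as $n\to\infty$. We also reduce the whole law of the matrix to that of $n$ scalar exponential functionals, and deduce that a large class of matrix perpetuities have determinantal eigenvalues. This carries the formulas of Kuznetsov \cite{Kuz} and of Patie and Savov \cite{PS} to matrices, and the complex matrix Dufresne identity to processes with jumps.
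\end{abstract}

\section{Introduction}

Let $g$ be a L\'evy process in $GL_n(\C)$: it is c\`adl\`ag, $g_0=1$, and the increments $g_s^{-1}g_t$ are independent and stationary. Suppose that $g$ is \emph{isotropic}, meaning that the process $Ug_tU^*$ has the law of $g$ for every unitary $U$. Take an independent exponential time $\ee(q)$ of rate $q\ge0$, with $\ee(0)=\infty$, and set
\begin{equation}\label{def}
I_q=\int_0^{\ee(q)}g_tg_t^*\,\dd t .
\end{equation}
We wish to describe the eigenvalues of this positive definite matrix. Their mean distribution is determined by the Mellin transform $u\mapsto\E[\tr I_q^{\,u}]$, $u\in\ii\R$.

For $n=1$ we have $g_tg_t^*=e^{X_t}$ with $X$ a real L\'evy process, and the law of $I_q$ is known. Dufresne \cite{Duf} found it for Brownian motion with drift. Cai and Kou \cite{CK} treated hyper-exponential jumps, and Kuznetsov \cite{Kuz} all jumps of rational transform. Patie and Savov \cite{PS} then obtained the Mellin transform for every L\'evy process. The survey \cite{MS} describes these developments and their applications.

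Much less is known for $n\ge2$. Rider and Valk\'o \cite{RV} showed that for a certain matrix Brownian motion $I_0$ has an inverse Wishart law. This identity appears in the scattering theory of disordered wires \cite{GT} and in the continuum limit of the matrix Kesten recursion \cite{GBL}. In discrete time, Arista, Bisi and O'Connell \cite{ABO} solved the case of matrix Beta increments, and asked whether other increments can be handled. For general real invariant coefficients, Ko{\l}odziejek and Szpojankowski \cite{KS} recently found the tail of the mean eigenvalue distribution and proved that this distribution converges as $n\to\infty$. To our knowledge, exact formulas in fixed dimension have been confined to a few examples of Wishart and Beta type.

The present paper has three aims. The first is to compute $\E[\tr I_q^{\,u}]$ for \emph{every} isotropic L\'evy process (Theorem \ref{main}). The answer involves only the Mellin transforms of $n$ scalar exponential functionals. The second is to put this answer in closed form when the jumps have rank one (Theorem \ref{rankone}). Every real L\'evy process has such a matrix version, and for jumps of rational transform the result is a finite expression in gamma functions and their derivatives. The third is to describe the whole law of $I_q$, and of its discrete-time analogue, by a formula of Weyl type (Theorem \ref{weyl}). This gives an infinite-dimensional family of exactly solvable matrix perpetuities.

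We use several existing ideas. The derivation of a functional equation follows \cite{CPY,MZ}, and its solution by a verification argument follows \cite{KP,Kuz}. The reduction of a single sum or product of invariant matrices to its diagonal entries or pivots is classical in harmonic analysis \cite{Hel}; for random matrices see \cite{FKK,KZ}. What we add in Theorem \ref{weyl} is that one reduction serves both operations and survives their iteration. Isotropy and the complex field are essential in our proofs, and we make no claim about real matrices.

\section{Results}

A random matrix is called \emph{invariant} if unitary conjugation preserves its law. The $k$-th \emph{pivot} $d_k(Y)$ of a positive definite matrix $Y$ is the ratio of its leading principal minors of orders $k$ and $k-1$. For an invertible lower triangular $L$ we have
\begin{equation}\label{pivot}
d_k(LYL^*)=|L_{kk}|^2d_k(Y),\qquad d_k(Y)=\min\{v^*Yv:\ v_k=1,\ v_j=0\text{ for }j>k\}.
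\end{equation}
For $1\le k\le n$ we put
\[
X^k_t=\ln d_k(g_tg_t^*),\quad \psi_k(u)=\ln\E[e^{uX^k_1}],\quad J^k=\int_0^{\ee(q)}e^{X^k_t}\dd t,\quad M_k(u)=\E[(J^k)^u].
\]
Throughout, we assume that either $q>0$, or $q=0$ and $X^1$ drifts to $-\infty$. By part (ii) below, this is exactly the condition for $I_q$ to be finite.

\begin{proposition}\label{basic}
\begin{itemize}
\item[(i)] $(X^1,\dots,X^n)$ is a L\'evy process in $\R^n$, and $\psi_k(u)\le\psi_1(u)$ for $u>0$.
\item[(ii)] $I_q$ is invariant, $J^k\le d_k(I_q)\le (I_q)_{kk}$, and $(I_q)_{kk}$ has the law of $J^1=d_1(I_q)$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $g_t=L_tU_t$, with $L_t$ lower triangular with positive diagonal and $U_t$ unitary. Let $g'_s=g_t^{-1}g_{t+s}$. By \eqref{pivot},
\[
X^k_{t+s}-X^k_t=\ln d_k(U_tg'_sg_s'^*U_t^*).
\]
By isotropy, $U_tg'U_t^*$ is a copy of $g$ independent of the past. This gives the L\'evy property. The second formula in \eqref{pivot} gives $e^{X^k_t}\le(g_tg_t^*)_{kk}$ and both inequalities in (ii). Finally, by isotropy the process $(g_tg_t^*)_{kk}$ has the law of $e^{X^1}$.
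\end{proof}

We next express the eigenvalues of a matrix through the pivots of its random rotations. Let $\Delta(y)=\det[y_i^{n-j}]$, let $l^0=(n-1,\dots,1,0)$, and let $\dd U$ be the Haar probability measure. The Gelfand--Naimark formula \cite{GN} states that, if $Y$ is positive definite with eigenvalues $y_i$ and $l\in\C^n$, then
\begin{equation}\label{GN}
\Phi_l(Y):=\int\prod_{j=1}^nd_j(UYU^*)^{l_j-(n-j)}\,\dd U=\frac{\Delta(l^0)}{\Delta(l)}\,\frac{\det[y_i^{l_j}]}{\Delta(y)} .
\end{equation}
Define $h_0=0$ and
\[
h_k(u;Y)=\binom{k-1-u}{k-1}\int d_k(UYU^*)^u\,\dd U,\qquad 1\le k\le n .
\]

\begin{proposition}\label{algebra}
For positive definite $Y$ and $u\in\C$,
\begin{align}
\tr Y^u&=\sum_{k=1}^n\binom{u+n-k}{n-k}h_k(u;Y),\label{trace}\\
\frac{\dd}{\dd x}h_k(u;Y+x)\Big|_{x=0}&=u\big[h_k(u-1;Y)-h_{k-1}(u-1;Y)\big].\label{shift}
\end{align}
\end{proposition}
\begin{proof}
By continuity we may take the $y_i$ distinct and $u\notin\mathbb Z$. Let $l$ be $l^0$ with $u$ added to its $k$-th entry. Then
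\[
\frac{\Delta(l)}{\Delta(l^0)}=\binom{u+n-k}{n-k}\binom{k-1-u}{k-1}.
\]
Put $c_k(u)=\binom{u+n-k}{n-k}h_k(u;Y)$, with $c_0=0$. By \eqref{GN}, $\Delta(y)c_k(u)$ is the determinant of $V=[y_i^{n-j}]$ with its $k$-th column replaced by $(y_i^{n-k+u})_i$. By Cramer's rule, $c_k(u)$ is the $k$-th diagonal entry of $V^{-1}\diag(y_i^u)V$. Summing over $k$ gives \eqref{trace}.

Now replace $y_i$ by $y_i+x$. This does not change $\Delta(y)$. Differentiate the other determinant column by column. The derivative of any column other than the $k$-th and the $(k-1)$-th is zero or a multiple of the next column, so it contributes nothing. The two remaining terms give
\[
\frac{\dd}{\dd x}c_k(u)\Big|_{x=0}=(n-k+u)\,c_k(u-1)-(n-k+1)\,c_{k-1}(u-1).
\]
Dividing by $\binom{u+n-k}{n-k}$ yields \eqref{shift}.
\end{proof}

We need some facts from the scalar theory. Let $Z$ be a real L\'evy process with Laplace exponent $\psi$, and suppose that $q>0$ or that $Z$ drifts to $-\infty$. Let $J=\int_0^{\ee(q)}e^{Z_t}\dd t$ and $M(v)=\E[J^v]$. Write the Wiener--Hopf factorization as $q-\psi(v)=\phi_\uparrow(-v)\phi_\downarrow(v)$, where $\phi_\uparrow$ and $\phi_\downarrow$ are the Laplace exponents of the ladder height processes. By \cite[Theorem 2.1]{PS} (see also \cite{MS}), $M(v)$ is finite for $-1<\re v<0$, and there
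\begin{equation}\label{PSformula}
M(v)=\phi_\uparrow(0)\,\Gamma(1+v)\,\frac{W_\uparrow(-v)}{W_\downarrow(1+v)} .
\end{equation}
Each Bernstein-gamma function $W$ satisfies $W(z+1)=\phi(z)W(z)$. For $\re z>0$, both $W(z)$ and $\Gamma(z)/W(z)$ are Mellin transforms of probability measures \cite{BY,PS}. Hence the modulus of $\Gamma(1+v)\Gamma(-v)/M(v)$ on a vertical line is largest on the real axis. That is,
\begin{equation}\label{lower}
\frac1{|M(v)|}\le\frac{|\sin\pi v|}{M(c)\,|\sin\pi c|},\qquad c=\re v\in(-1,0).
\end{equation}

Call a function \emph{moderate} in a vertical strip if it is analytic there and polynomially bounded in each closed substrip. For $G$ moderate in $-1<\re v<0$, and for $-1<c<\re u\le0$, define
\begin{equation}\label{T}
(\cT_MG)(u)=M(u)\bigg[1-\frac{\sin\pi u}{2\ii}\int_{c+\ii\R}\frac{G(v)}{M(v)}\,\frac{\dd v}{\sin(\pi v)\sin(\pi(v-u))}\bigg].
\end{equation}
By \eqref{lower} the integrand decays exponentially, and the integral does not depend on $c$. We write $\cS_\theta=\{-1<\re u<\theta\}$.

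\begin{proposition}[Verification result]\label{verify}
Suppose that $\psi(\theta)<q$ for some $\theta\in(0,1)$. Let $F$ and $G$ be moderate in $\cS_\theta$, with $F(0)=1$ and
\begin{equation}\label{fe}
(q-\psi(u))F(u)=u\big[F(u-1)-G(u-1)\big],\qquad 0<\re u<\theta .
\end{equation}
Then $F(u)=(\cT_MG)(u)$ for $-1<\re u\le0$.
\end{proposition}
\begin{proof}
For $0<\delta<\theta$ we have $\psi(\delta)<q$ by convexity, and
\[
J^\delta\le\sum_{m\ge0}\mathbf 1_{\{m<\ee(q)\}}\sup_{m\le t\le m+1}e^{\delta Z_t}.
\]
The right-hand side has finite mean, so $M$ is analytic in $\cS_\theta$. It satisfies $(q-\psi(u))M(u)=uM(u-1)$ for $0<\re u<\theta$; see \cite{CPY,MZ}.

The process $e^{\theta Z_t}\mathbf 1_{\{t<\ee(q)\}}$ is a supermartingale. So the supremum of $Z$ before $\ee(q)$ has exponential moments of all orders less than $\theta$, and then so does the ascending ladder height process. Thus $\phi_\uparrow(-v)$ is moderate in $\cS_\theta$, and \eqref{PSformula} extends to $\cS_\theta$ in the form
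\[
\frac1{M(v)}=\frac{\phi_\uparrow(-v)\,W_\downarrow(1+v)}{\phi_\uparrow(0)}\cdot\frac{\Gamma(1-v)}{W_\uparrow(1-v)}\cdot\frac1{\Gamma(1+v)\Gamma(1-v)} .
\]
Consequently $r=F/M$ is analytic in $\cS_\theta$. In each closed substrip it is $O(|v|^Ne^{\pi|\im v|})$ for some $N$. Equation \eqref{fe} says that $r(v+1)-r(v)=-G(v)/M(v)$ for $-1<\re v<\theta-1$.

Fix $u\ne0$ with $-1<\re u\le0$, and take $-1<c<\min(\re u,\theta-1)$. The function
\[
\kappa(v)=\pi\cot\pi(v-u)-\pi\cot\pi v=\frac{\pi\sin\pi u}{\sin(\pi v)\sin(\pi(v-u))}
\]
has period one and is $O(e^{-2\pi|\im v|})$. Its only poles in $c\le\re v\le c+1$ are $u$ and $0$, with residues $1$ and $-1$. The residue theorem gives
\[
r(u)-r(0)=\frac1{2\pi\ii}\int_{c+\ii\R}\big(r(v+1)-r(v)\big)\kappa(v)\,\dd v .
\]
Since $r(0)=1$, this is the assertion.
\end{proof}

We can now state the main result. It requires no moment, smoothness or non-lattice condition.

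\begin{theorem}\label{main}
Let $g$ be any isotropic L\'evy process in $GL_n(\C)$. Put $H_1=M_1$ and $H_k=\cT_{M_k}H_{k-1}$ for $2\le k\le n$. Then, for $-1<\re u\le0$,
\begin{equation}\label{mainformula}
\E\big[\tr I_q^{\,u}\big]=\sum_{k=1}^n\binom{u+n-k}{n-k}H_k(u).
\end{equation}
Moreover,
\begin{equation}\label{pivotformula}
\binom{k-1-u}{k-1}\,\E\big[d_k(I_q)^u\big]=H_k(u).
\end{equation}
\end{theorem}
\begin{proof}
Let us instead \emph{define} $H_k$ by \eqref{pivotformula}, with $H_0=0$, and prove the recursion. The expectation is finite because $d_k(I_q)\ge J^k$. By invariance $H_k(u)=\E[h_k(u;I_q)]$, so \eqref{mainformula} follows from \eqref{trace}. Also $H_1=M_1$.

Suppose first that $\psi_1(\theta)<q$ for some $\theta\in(0,1)$. By Proposition \ref{basic}, $\psi_k(\theta)<q$ and each $H_k$ is moderate in $\cS_\theta$. For $t<\ee(q)$ write
\[
Y_t=\int_t^{\ee(q)}g_sg_s^*\,\dd s=L_tI^{(t)}L_t^*,
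\]
where $g_t=L_tU_t$ as before. Given the past at time $t$ and the event $t<\ee(q)$, the matrix $I^{(t)}$ has the law of $I_q$. The function $t\mapsto d_k(Y_t)$ is locally absolutely continuous and decreases to zero as $t\uparrow\ee(q)$. Also $\dd Y_t/\dd t=-L_tL_t^*$ for almost every $t$. So for $\re u>0$, by \eqref{pivot},
\[
d_k(I_q)^u=\int_0^{\ee(q)}e^{uX^k_t}\,\frac{\dd}{\dd x}d_k(I^{(t)}+x)^u\Big|_{x=0}\,\dd t .
\]
For real $u\in(0,\theta)$ the integrand is positive and the left-hand side has finite mean. This justifies Fubini's theorem for all $u$ with $0<\re u<\theta$, and we get
\[
(q-\psi_k(u))\,\E\big[d_k(I_q)^u\big]=\E\Big[\frac{\dd}{\dd x}d_k(I_q+x)^u\Big|_{x=0}\Big].
\]
Replace $I_q$ by $UI_qU^*$, integrate over $U$, and use \eqref{shift}. The result is
\begin{equation}\label{system}
(q-\psi_k(u))H_k(u)=u\big[H_k(u-1)-H_{k-1}(u-1)\big].
\end{equation}
Since $H_k(0)=1$, Proposition \ref{verify} gives $H_k=\cT_{M_k}H_{k-1}$.

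In the general case, for $m\ge2$ call a jump $g_{t-}^{-1}g_t$ large if it or its inverse has operator norm greater than $m$. Let $T_m$ be the time of the first large jump. Removing the large jumps gives an isotropic L\'evy process $g^{(m)}$, which is independent of $T_m$ and equals $g$ before $T_m$. Put $\tau_m=\min(\ee(q),T_m,m\ee')$, where $\ee'$ is an independent standard exponential variable. Then $\tau_m$ is exponential with a positive rate, is independent of $g^{(m)}$, and increases to $\ee(q)$.

The pivot processes of $g^{(m)}$ have bounded jumps. So the first part applies to $g^{(m)}$ killed at $\tau_m$, with a small $\theta$ depending on $m$. The corresponding functionals increase to $I_q$ and $J^k$. Hence $H_k^{(m)}\to H_k$ and $M_k^{(m)}\to M_k$ for $-1<\re u\le0$, by dominated convergence. On the line $\re v=c$ we have $|H^{(m)}_{k-1}(v)|\le C(1+|v|)^n$ uniformly in $m$, and $M_k^{(m)}(c)\ge M_k(c)>0$. By \eqref{lower}, the integrands in \eqref{T} are bounded by a constant times $(1+|v|)^n/|\sin\pi(v-u)|$. We may therefore let $m\to\infty$ in the recursion.
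\end{proof}

\noindent{\bf Remark 1.} The functions $M_k$ are given by \eqref{PSformula}. So the $k$-th term of \eqref{mainformula} is an explicit combination of Mellin--Barnes integrals of dimension at most $k-1$. If the $\psi_k$ are rational, each $M_k$ is a ratio of products of gamma functions by \cite[Theorem 1]{Kuz}. Note that \eqref{mainformula} involves only the marginal laws of the processes $X^k$, although these processes are in general dependent.

\medskip
For an important class of processes all the integrals can be evaluated. Let $n\ge2$, and let $\xi$ be a real L\'evy process. Write $\cA[f(z)]$ for the value at $0$ of its generator applied to the function $z\mapsto f(z)$. The \emph{rank-one lift} of $\xi$ is the isotropic L\'evy process with generator
\[
\mathcal Lf(g)=\int\cA\big[f(g\,e^{zvv^*/2})\big]\,\dd v ,
\]
where $\dd v$ is the uniform probability measure on the unit sphere of $\C^n$. It exists by Hunt's theorem \cite{Liao}. Each jump of $\xi$ stretches or contracts one random direction. Models of this type are familiar in free probability \cite{BG,Ceb}.

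\begin{proposition}\label{lift}
Let $g$ be the rank-one lift of $\xi$, and suppose that $\E[e^{\theta\xi_1}]<\infty$ for some $\theta>0$. Then
\[
\chi(s)=\cA\bigg[\int_0^ze^{sx}\Big(\frac{e^z-e^x}{e^z-1}\Big)^{n-1}\dd x\bigg]
\]
is moderate in $1-n<\re s<\theta$, and $\psi_k(u)=u\,\chi(u-k+1)$ for $0<\re u<\theta$.
\end{proposition}
\begin{proof}
The inner integral is smooth in $z$. Its first two derivatives are polynomially bounded in $s$ for $|z|\le1$. Its modulus is at most $ze^{z\max(\re s,0)}$ for $z>0$, and at most $(\re s+n-1)^{-1}$ for $z<0$. This proves the first claim.

Let $y=e^z>1$. The leading minors of $e^{zvv^*}$ are $\mu_j=1+(y-1)(|v_1|^2+\dots+|v_j|^2)$. So $\mu_0=1$, $\mu_n=y$, and $\mu_1,\dots,\mu_{n-1}$ are the order statistics of $n-1$ uniform points in $(1,y)$. For $1<r<y$, multiplying $\mu_1,\dots,\mu_{k-1}$ by $r$ maps the region $\{\mu_k>r\mu_{k-1}\}$ bijectively onto the region $\{\mu_1>r\}$. Hence
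\begin{equation}\label{tail}
\PP\big(d_k(e^{zvv^*})>r\big)=r^{1-k}\Big(\frac{y-r}{y-1}\Big)^{n-1}.
\end{equation}
For $y<r<1$ the same argument gives this value for $\PP(d_k<r)$. In both cases
\[
\E\big[d_k(e^{zvv^*})^u\big]=1+u\int_0^ze^{(u-k+1)x}\Big(\frac{e^z-e^x}{e^z-1}\Big)^{n-1}\dd x .
\]
For imaginary $u$, the exponent $\psi_k(u)$ is obtained by applying $\cA$ to the left-hand side. The jumps of $X^k$ lie between zero and the corresponding jumps of $\xi$. So this identity extends analytically to $0<\re u<\theta$.
\end{proof}

\begin{theorem}\label{rankone}
Let $g$ be the rank-one lift of $\xi$ and let $q=0$. Suppose that $\xi_1$ has a finite positive exponential moment and that $\E[X^1_1]<0$. For $\lambda$ near zero put
\[
J(\lambda)=\int_0^\infty e^{X^1_t-\lambda t}\,\dd t,\qquad M(s;\lambda)=\E[J(\lambda)^s].
\]
For small $\theta>0$, $M(s;\lambda)$ continues analytically to $-n<\re s<\theta$ and is smooth in $\lambda$. For $u\in\cS_\theta$,
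\begin{equation}\label{closed}
\E\big[\tr I_0^{\,u}\big]=\sum_{b=0}^{n-1}\binom{u+n-1-b}{n-1-b}\,\frac1{b!}\,\frac{\partial^b}{\partial\lambda^b}M(u-b;\lambda)\Big|_{\lambda=0}.
\end{equation}
\end{theorem}
\begin{proof}
Choose $\theta\in(0,1)$ and $\eta>0$ such that $\E[e^{\theta\xi_1}]<\infty$ and $\psi_1(\theta)+2\eta\theta<0$. For $\lambda\ge-2\eta$, $J(\lambda)$ has moments of all orders in $(-1,\theta)$.

Let $\langle\cdot\rangle_\lambda$ denote the average with respect to $J(\lambda)^{-1}e^{X^1_t-\lambda t}\dd t$. By the inequalities of H\"older and Jensen, for $|\lambda|\le\eta$ and any $\delta\in(0,1)$,
\[
|\partial_\lambda^bJ(\lambda)^s|\le C(1+|s|)^bJ(\lambda)^{\re s}\langle t^b\rangle_\lambda,\qquad
\langle t^b\rangle_\lambda\le C_\delta\langle e^{\eta t}\rangle_\lambda^\delta\le C_\delta\Big(\frac{J(-2\eta)}{J(\eta)}\Big)^\delta .
\]
Taking $\delta$ small, we see that $M(s;\lambda)$ is smooth in $\lambda$ and that its derivatives are moderate in $\cS_\theta$. Since $\psi_1(s)=s\chi(s)$, the scalar functional equation reads
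\begin{equation}\label{scalarfe}
M(s-1;\lambda)=(\lambda-\chi(s))\,M(s;\lambda).
\end{equation}
It continues $M$ to $-n<\re s<\theta$. The functions $m_b(s)=\partial_\lambda^bM(s;0)/b!$ are moderate in this strip.

Put $F_k(u)=m_{k-1}(u-k+1)$. For $k\ge2$, compare the coefficients of $\lambda^{k-1}$ in \eqref{scalarfe} at $s=u-k+1$. This gives
\[
-\chi(u-k+1)F_k(u)=F_k(u-1)-F_{k-1}(u-1).
\]
After multiplication by $u$ this is \eqref{system}, by Proposition \ref{lift}. Moreover $M(1-k;\lambda)=\prod_{j=0}^{k-2}(\lambda-\chi(-j))$ is a monic polynomial of degree $k-1$, so $F_k(0)=1$. As $F_1=M_1$, Proposition \ref{verify} and induction give $F_k=H_k$. Formula \eqref{closed} now follows from \eqref{mainformula}, and it extends to $\cS_\theta$ by analyticity.
\end{proof}

\noindent{\bf Remark 2.} Let $p_\lambda$ be the density of $1/J(\lambda)$, and let $\omega$ be the mean density of eigenvalues of $I_0^{-1}$, of total mass $n$. By Leibniz's rule and integration by parts, \eqref{closed} is the Mellin transform of the identity
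\begin{equation}\label{density}
\omega(y)=\frac1{(n-1)!\,y}\,\frac{\dd^{n-1}}{\dd\lambda^{n-1}}\Big[(y+\lambda)^n\,p_\lambda(y+\lambda)\Big]_{\lambda=0},
\end{equation}
understood in the sense of distributions. For example, if $\xi$ is a Brownian motion with drift such that $\chi(s)=s-\nu$, then $p_\lambda$ is the gamma density with parameter $\nu+\lambda$. This matrix Brownian motion has correlated pivot processes and differs from the one in \cite{RV}.

\begin{corollary}\label{rational}
In Theorem \ref{rankone}, suppose that $X^1$ has Gaussian coefficient $\sigma>0$ and that $\psi_1$ is rational. For small $\lambda$ write
\[
\lambda-\chi(s)=\frac{\sigma^2}2\,\frac{\prod_j(\zeta_j(\lambda)-s)\prod_j(\hat\zeta_j(\lambda)+s)}{\prod_j(\rho_j-s)\prod_j(\hat\rho_j+s)},
\]
where all the parameters have positive real parts and are repeated according to multiplicity. Then \eqref{closed} holds with $M(s;\lambda)=\mathcal G_\lambda(s)/\mathcal G_\lambda(0)$, where
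\[
\mathcal G_\lambda(s)=\Big(\frac2{\sigma^2}\Big)^s\,\frac{\prod_j\Gamma(\zeta_j(\lambda)-s)\prod_j\Gamma(1+\hat\rho_j+s)}{\prod_j\Gamma(\rho_j-s)\prod_j\Gamma(1+\hat\zeta_j(\lambda)+s)} .
\]
\end{corollary}
\begin{proof}
This is the formula of \cite[Theorem 1]{Kuz} for the process $X^1_t-\lambda t$ with $q=0$. The gamma factor coming from the root of $\psi_1(s)-\lambda s$ at the origin cancels the factor $\Gamma(1+s)$.
\end{proof}

Every hyper-exponential process whose negative jumps have parameters $\hat\rho_j>n-1$ occurs as $X^1$. Indeed, by \eqref{tail}, exponential jumps of $X^1$ arise when $y=e^z$ has density proportional to
\begin{equation}\label{expjumps}
(y-1)^{n-1}y^{-\rho-n}\ \text{ on }(1,\infty),\qquad\text{or}\qquad(1-y)^{n-1}y^{\hat\rho-n}\ \text{ on }(0,1).
\end{equation}

Formula \eqref{closed} also identifies the limit in high dimension.

\begin{corollary}\label{large}
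Let $\xi\not\equiv0$ have bounded negative jumps and satisfy $\E[e^{\xi_1}]\le1$. In dimension $n$, let $g$ be the rank-one lift of $(\xi_{nt})_{t\ge0}$. For $t$ near $1$ put $\Lambda(t)=-\cA[\ln(1+t(e^z-1))]$, where $\cA$ is the generator of $\xi$. Then, for every integer $r\ge1$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1n\E\big[\tr I_0^{-r}\big]=\frac1{r!}\,\frac{\dd^{r-1}}{\dd t^{r-1}}\Lambda(t)^r\Big|_{t=1}.
\end{equation}
The mean empirical eigenvalue distribution of $I_0^{-1}$ converges weakly to the compactly supported law with these moments.
\end{corollary}
\begin{proof}
We have $\psi_1(1)=\ln\E[e^{\xi_1}]\le0$ and $X^1\not\equiv0$. So $\E[X^1_1]<0$ and Theorem \ref{rankone} applies. The function $\chi(s)=\psi_1(s)/s$ is now analytic for $\re s<\theta$, and by \eqref{scalarfe} so is the right-hand side of \eqref{closed}. The Mellin transform of a positive measure is singular at a finite abscissa of convergence. Hence \eqref{closed} holds for all $u<0$.

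Put $c_j=-\chi(-j)$ and $c^{(n)}(t)=-\chi(-nt)$. By \eqref{scalarfe}, $M(-N;\lambda)=\prod_{j<N}(\lambda+c_j)$. Let $[\lambda^j]$ denote the extraction of a coefficient. Then \eqref{closed} gives
\[
\E\big[\tr I_0^{-r}\big]=[\lambda^{n-1}]\sum_{i=0}^{r-1}\binom{r-1}i(-\lambda)^i\prod_{j=0}^{n+r-2-i}(\lambda+c_j).
\]
Set $\lambda=n\ell$ and $(\mathcal R_nf)(t)=(n\ell+c^{(n)}(t))f(t+1/n)-n\ell f(t)$. The last formula becomes
\begin{equation}\label{coef}
\frac1n\E\big[\tr I_0^{-r}\big]=[\ell^{-1}]\;(\mathcal R_n^{r-1}1)(1)\prod_{j=0}^{n-1}\Big(1+\frac{c_j}{n\ell}\Big).
\end{equation}

We claim that $c^{(n)}\to\Lambda'$ uniformly in a complex neighbourhood of $1$. We have
\[
c^{(n)}(t)=t^{-1}\cA\big[\E(1+(e^z-1)\beta)^{-nt}\big],
\]
where $\beta$ has the Beta$(1,n-1)$ law, so that $n\beta$ tends to a standard exponential variable. Suppose that all jumps of $\xi$ exceed $\ln y_0$, where $0<y_0<1$. For real $z\ge\ln y_0$ and $t$ near $1$, the integrand has modulus at most $(1-\beta)^{-n(1-y_0)\re t}$. For small complex $z$ it has modulus at most $e^{n\beta/2}$. Both bounds are bounded in $L^p$, for some $p>1$, as $n\to\infty$. So the expectation converges boundedly to $(1+t(e^z-1))^{-1}$. Cauchy's estimates near $z=0$, dominated convergence and Vitali's theorem prove the claim.

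It follows that the polynomial $(\mathcal R_n^{r-1}1)(1)$, of degree at most $r-1$ in $\ell$, converges coefficientwise to
\[
\big((\ell\partial_t+\Lambda')^{r-1}1\big)(1)=\ell^{r-1}e^{-\Lambda(t)/\ell}\,\partial_t^{r-1}e^{\Lambda(t)/\ell}\Big|_{t=1}.
\]
By convexity of $\psi_1$ we have $0<c_0\le\dots\le c_n=c^{(n)}(1)$, so these numbers are bounded. Also
\[
\sum_{j<n}c_j=-\sum_{k=1}^n\psi_k'(0)=-\E[\ln\det g_1g_1^*]=-n\E[\xi_1]=n\Lambda(1).
\]
So the product in \eqref{coef} converges coefficientwise to $e^{\Lambda(1)/\ell}$. The limit of \eqref{coef} is therefore $[\ell^{-r}]\,\partial_t^{r-1}e^{\Lambda(t)/\ell}$ at $t=1$, which is \eqref{limit}. These moments grow at most geometrically by Cauchy's estimates, and the method of moments completes the proof.
\end{proof}

We turn to the whole law, and include discrete time. Let $(A_m)$ be independent copies of an invariant matrix $A\in GL_n(\C)$. Independently, let $(B_m)$ be independent copies of an invariant Hermitian matrix $B$. Put $D^j_m=d_j(A_mA_m^*)$. Suppose that $\ln D^1_1$ is integrable with negative mean and that $\E[\ln^+\|B\|]<\infty$. Define
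\begin{equation}\label{perp}
S=\sum_{m\ge1}A_1\cdots A_{m-1}B_mA_{m-1}^*\cdots A_1^*,\qquad R^j=\sum_{m\ge1}D^j_1\cdots D^j_{m-1}(B_m)_{jj}.
\end{equation}
As in Proposition \ref{basic}, each diagonal entry of $(A_1\cdots A_m)(A_1\cdots A_m)^*$, as a process in $m$, has the law of $D^1_1\cdots D^1_m$. It also bounds the corresponding pivot, which has the law of $D^j_1\cdots D^j_m$. So all the series converge almost surely.

\begin{theorem}\label{weyl}
Let $(S,R)$ be either $(I_q,(J^1,\dots,J^n))$ or the pair defined in \eqref{perp}. For $t\in\R^n$ and $T=\diag(t)$,
\begin{equation}\label{rep}
\Delta(t)\,\E\big[e^{\ii\tr TS}\big]=\sum_{\pi}\sgn(\pi)\,\E\bigg[\prod_{j=1}^nt_{\pi(j)}^{\,n-j}\,e^{\ii t_{\pi(j)}R^j}\bigg],
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,n\}$. If $x_1,\dots,x_n$ are the eigenvalues of $S$ and $f\in C_c^\infty(\R^n)$ is symmetric, then
\begin{equation}\label{eig}
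\E[f(x_1,\dots,x_n)]=\E\bigg[\Big(\prod_{j=1}^n\frac{\partial_j^{\,n-j}}{(n-j)!}\Big)(\Delta f)(R)\bigg].
\end{equation}
Both formulas remain true if $\ee(q)$ is replaced by a fixed time.
\end{theorem}
\begin{proof}
Say that a random vector $R$ \emph{represents} an invariant matrix $S$ if \eqref{rep} holds. The zero vector represents the zero matrix, and the relation is preserved by mixtures and weak limits. Suppose that $R$ represents $S$, and that $A$ and $B$ are independent of both.

The function $\E[e^{\ii\tr TB}]=\E[\exp(\ii\sum_jt_jB_{jj})]$ is symmetric in $t$. Multiplying \eqref{rep} by it shows that $(R^j+B_{jj})_j$ represents $S+B$.

We next show that $(D^jR^j)_j$ represents $ASA^*$, where $D^j=d_j(AA^*)$. By conditioning we may assume that the singular values of $A$ are fixed. The measure
\[
\mu(\dd a)=\prod_ja_j^{\,j-n}\;\PP\big((D^1,\dots,D^n)\in\dd a\big)
\]
has compact support in $(0,\infty)^n$, and $\int\prod_ja_j^{l_j}\mu(\dd a)=\Phi_l(AA^*)$. By \eqref{GN} this is symmetric in $l$, so $\mu$ is symmetric. We claim that, for each continuous symmetric function $F$ of the eigenvalues,
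\begin{equation}\label{abel}
\Delta(t)\,\E[F(A^*TA)]=\int(\Delta F)(a_1t_1,\dots,a_nt_n)\,\mu(\dd a).
\end{equation}
First take $F=\Phi_l$ with integers $l_1>\dots>l_n\ge0$, and take all $t_j>0$. The matrix $A^*TA$ has the same spectrum as $T^{1/2}AA^*T^{1/2}$. In the integral defining $\Phi_l$, factor $UT^{1/2}$ as a lower triangular matrix times a unitary one. Then \eqref{pivot} and the invariance of $A$ give
\[
\E[\Phi_l(A^*TA)]=\Phi_l(T)\,\Phi_l(AA^*).
\]
On the other hand, by the symmetry of $\mu$,
\[
\int\det[(a_it_i)^{l_j}]\,\mu(\dd a)=\det[t_i^{l_j}]\,\Phi_l(AA^*).
\]
This proves \eqref{abel} for such $F$ and $t$. These functions $F$ are multiples of the Schur polynomials. Hence both sides are polynomials in $t$, and the identity holds for all real $t$ and all symmetric polynomials $F$. Uniform approximation on compact sets gives the claim.

Apply \eqref{abel} to $F(T)=\E[e^{\ii\tr TS}]$. The left-hand side becomes $\Delta(t)\E[e^{\ii\tr TASA^*}]$. On the right-hand side insert \eqref{rep}. In the term indexed by $\pi$, use the symmetry of $\mu$ to replace $a_{\pi(j)}$ by $a_j$. The factors $a_j^{n-j}$ cancel the weight in $\mu$, and we obtain \eqref{rep} with $D^jR^j$ in place of $R^j$.

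By induction, \eqref{rep} holds for the partial sums in \eqref{perp}, with no moment assumption. It therefore holds for the series. In continuous time, take $A_m=g_{(m-1)h}^{-1}g_{mh}$ and $B_m=h\cdot1$. The partial sums are then Riemann sums for $\int g_sg_s^*\dd s$ and, in law, for the vector $(\int e^{X^j_s}\dd s)_j$. Letting $h\to0$ gives \eqref{rep} at a fixed time. Mixing over this time, or letting it tend to infinity, gives \eqref{rep} for $I_q$.

Finally, the Harish-Chandra--Itzykson--Zuber formula states that
\[
\int e^{\ii\tr TU\diag(x)U^*}\dd U=\prod_{j=1}^n(n-j)!\;\frac{\det[e^{\ii t_jx_k}]}{\Delta(\ii t)\Delta(x)} .
\]
So \eqref{rep} is exactly \eqref{eig} for the function $f$ defined by $(\Delta f)(x)=\det[e^{\ii t_jx_k}]$. For a symmetric $f\in C_c^\infty(\R^n)$, the function $\Delta f$ is antisymmetric. By Fourier inversion it is a superposition of these determinants with a rapidly decreasing weight. Fubini's theorem gives \eqref{eig}.
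\end{proof}

When the components of $R$ are independent, the right-hand side of \eqref{rep} is a determinant. This leads to our last result.

\begin{corollary}\label{det}
In \eqref{perp}, suppose that the pivots of $AA^*$ are independent, that the diagonal entries of $B$ are independent, and that one of the following holds:
\begin{itemize}
\item[(a)] $B_{11}$ has a density of bounded variation;
\item[(b)] $B=1$, and each $d_j(AA^*)$ has a density with $n-j$ integrable weak derivatives on $\R$.
\end{itemize}
Then the scalar perpetuity $R^j$ has a density $p_j$ with $n-j$ integrable weak derivatives. The unordered eigenvalues of $S$ have the density
\begin{equation}\label{pe}
\frac{\Delta(x)}{n!}\,\det\big[Q_j(x_i)\big]_{i,j=1}^n,\qquad Q_j=\frac{(-1)^{n-j}}{(n-j)!}\,p_j^{(n-j)} ,
\end{equation}
and they form a determinantal point process.
\end{corollary}
\begin{proof}
Put $N=n-j$. In case (b), $R^j$ has the law of $1+D^j_1R'$ for an independent $R'\ge1$, and the regularity of $p_j$ follows at once.

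In case (a), note that $\Phi_l\equiv1$ whenever $l$ is a permutation of $l^0$. Choose such an $l$ with $l_j=0$. Independence of the pivots then gives $\E[(D^j_1)^{-N}]<\infty$. Condition on the variables $D^j_m$, and put one derivative on the density of each of the first $N$ summands of $R^j$. The remaining sum has a density, so
\[
\|p_j^{(N)}\|_1\le C^N\prod_{i=1}^{N-1}\E\big[(D^j_1)^{-(N-i)}\big]<\infty .
\]
The same argument bounds the derivatives of lower order.

The $R^j$ are independent. Integrating by parts in \eqref{eig} and symmetrizing gives \eqref{pe}. Now choose a point at which \eqref{pe} is positive and all $n$ of its one-variable sections are integrable. Up to polynomial factors of degree $n-1$, these sections are $n$ linearly independent combinations of the $Q_j$. Hence $\int|x|^{n-1}|Q_j(x)|\dd x<\infty$ for all $j$. So \eqref{pe} is a biorthogonal ensemble, and it is determinantal by \cite{Bor}.
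\end{proof}

\noindent{\bf Remark 3.} Condition (a) and the independence of the diagonal entries hold for complex Wishart matrices of any positive rank and for the Gaussian unitary ensemble. The pivots are independent when $A$ is a multiple of a Ginibre matrix or of its inverse. They are also independent when $A=e^{zvv^*/2}$ and $e^z$ has one of the laws \eqref{expjumps}. The property is preserved by independent products. Case (b) includes the complex matrix Kesten recursion with Wishart multipliers.

Suppose in particular that $B$ is a Wishart matrix of rank one, and that $A$ is a product of factors of type \eqref{expjumps}. Then $R^j$ is the exponential functional of a compound Poisson process with jumps of rational transform. So the functions $p_j$ in \eqref{pe} are the Meijer $G$-functions of \cite[Proposition 3]{Kuz}.

Finally, for the complex version of the Brownian motion in \cite{RV}, the processes $X^j$ are independent. After a change of time scale their exponents are $u^2-(\nu+2j-2)u$. By Dufresne's identity, $1/J^j$ has the gamma law with parameter $\nu+2j-2$ when $q=0$. Formula \eqref{eig} then gives an eigenvalue density proportional to $\Delta(x)^2\prod_ix_i^{1-\nu-2n}e^{-1/x_i}$, which is the inverse Wishart law.

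\end{document}
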